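\documentclass[twoside,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tX}{\widetilde X}
\newcommand{\tB}{\widetilde B}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\MNA}{M^{\rm NA}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Main}{Main Theorem}
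\newtheorem*{Cor*}{Corollary}
\newtheorem*{Claim}{Claim}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}

\begin{document}

\title{A Moment--Weight Equality for Log Canonical Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donaldson bounded the Calabi functional of a polarized manifold from below by the normalized Futaki invariants of its test configurations and conjectured that this bound is sharp. The algebraic side of the conjecture makes sense on singular varieties, and one would like to know what it measures there. We show that, on every polarized log canonical pair and for every $L^p$-norm, it is the asymptotic minimum of the dual norm of an explicit finite dimensional substitute for the scalar curvature, errors which are small in the trace norm being discarded. This characterizes K-semistability by the existence of almost balanced inner products, with no restriction on the singularities or the polarization. As an application, we prove that the square of the $L^2$-instability is additive on products. The proof reduces the problem to a Kempf--Ness argument for a convex function on a symmetric space.
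\end{abstract}

\section{Introduction}

In Geometric Invariant Theory, the instability of a point can be measured in two ways: by the worst normalized weight of a one parameter subgroup, or by the infimum of the norm of the moment map on the orbit. The two numbers agree \cite{Kempf}, \cite{Ness}. This paper is about the corresponding problem for K-stability of singular varieties.

Let $X$ be a normal complex projective variety of dimension $n\ge1$, $B$ an effective $\Q$-divisor such that $K:=K_X+B$ is $\Q$-Cartier, and $L$ an ample $\Q$-divisor. We assume that $(X,B)$ is log canonical. Every K-semistable pair has this property (\cite{Odaka}, \cite{BHJ}). A normal ample test configuration $(\cX,\cL)$ of $(X,L)$ has a non-Archimedean Mabuchi energy $\MNA(\cX,\cL)$ and a Duistermaat--Heckman measure, which is a probability measure on $\R$ \cite{BHJ}. Write $\|(\cX,\cL)\|_p$ for the $L^p$-norm of the identity function with respect to that measure. For $1\le p\le\infty$, the \emph{$L^p$-instability} $D_p(X,B;L)$ is the least $C\in[0,\infty]$ such that
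$$
\MNA(\cX,\cL)\ge -C\cdot\|(\cX,\cL)\|_p\qquad\hbox{for all }(\cX,\cL).
$$
By base change, one obtains the same number if one uses the Donaldson--Futaki invariant in place of $\MNA$. It vanishes exactly when $(X,B;L)$ is K-semistable.

For smooth $X$ and $B=0$, Donaldson \cite{DonLower} proved that $D_2$ is a lower bound for the normalized $L^2$-norm of $S(\omega)-\overline S$. Here, $S(\omega)$ is the scalar curvature of a K\"ahler form $\omega\in c_1(L)$ and $\overline S$ is its mean value. He conjectured that $D_2$ is the infimum of these norms. On a singular variety, the first task is to find the right moment map. The classical finite dimensional candidate is the center of mass of a projective embedding, which governs Chow stability. But there are K-stable varieties with quotient singularities which are Chow unstable in all embeddings of large degree \cite{OdakaCalabi}. We shall use a different center of mass, built from two linear systems.

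Let $t>0$ be a rational number such that $L_t:=L+tK$ is ample. For a positive integer $m$, set $l:=tm$ and
$$
U:=H^0(X,mL),\qquad W:=\bigl\{\,w\in H^0(X,mL_t)\ \big|\ w\hbox{ vanishes on the non-klt locus of }(X,B)\,\bigr\}.
$$
We call $m$ \emph{admissible} if $l$ is an integer, $mL$ and $lK$ are Cartier, $mL$ is base point free, and $W\neq0$. Put $N:=\dim U$ and $N':=\dim W$. Given Hermitian inner products $H$ on $U$ and $H'$ on $W$, with orthonormal bases $(u_i)$ and $(w_j)$, define
$$
\rho_H:=\sum_i|u_i|^2,\qquad \rho_{H'}:=\sum_j|w_j|^2,\qquad d\mu_{H,H'}:=\Bigl(\frac{\rho_{H'}}{\rho_H}\Bigr)^{1/l}.
$$
Each quotient $w_j/u_i$ is a rational $l$-canonical form, so $\mu_{H,H'}$ is a measure on the smooth locus of $X$. We will see in Lemma~\ref{Fixed} that, for every $H$, there is exactly one $H'$ with
\begin{equation}\label{Balanced}
H'(w,w)=N'\int\frac{|w|^2}{\rho_{H'}}\,d\mu_{H,H'},\qquad w\in W.
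\end{equation}
With this $H'$, define the $H$-self-adjoint operators $Q_t(H)$ and $\Scal_t(H)$ on $U$ by
$$
H\bigl(Q_t(H)u,u\bigr)=N\int\frac{|u|^2}{\rho_H}\,d\mu_{H,H'},\qquad \Scal_t(H):=\frac{1-Q_t(H)}{t}.
$$
For a self-adjoint operator $a$ with eigenvalues $a_1,\dots,a_N$, let $\|a\|_q:=(N^{-1}\sum|a_i|^q)^{1/q}$ and $\|a\|_\infty:=\max|a_i|$.

\begin{Main}
Let $(X,B;L)$ be a polarized log canonical pair, $1\le p\le\infty$, $1/p+1/q=1$, and $C\ge0$ a real number. Say that an inner product $H$ on $U$ is \emph{$(t,\eps)$-good} if there is an $H$-self-adjoint operator $a$ with
$$
\|a\|_q\le C\qquad\hbox{and}\qquad\|\Scal_t(H)-a\|_1\le\eps.
$$
The following statements are equivalent.

{\rm i)} $D_p(X,B;L)\le C$.

{\rm ii)} For every $\eps>0$, every sufficiently small rational $t>0$, and every sufficiently divisible $m$, there is a $(t,\eps)$-good inner product on $H^0(X,mL)$.

{\rm iii)} For every $\eps>0$, there is a rational $t\in(0,\eps)$ such that $H^0(X,mL)$ carries a $(t,\eps)$-good inner product for infinitely many admissible $m$.
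\end{Main}

In particular, with the integers $m$ ordered by divisibility,
$$
D_\infty(X,B;L)=\lim_{t\to0}\ \limsup_m\ \inf_H\|\Scal_t(H)\|_1=\lim_{t\to0}\ \liminf_m\ \inf_H\|\Scal_t(H)\|_1,
$$
and $(X,B;L)$ is K-semistable if and only if this limit is zero.

\begin{Rem*}
The notation comes from a formal computation which we will not use. Let $X$ be smooth and $B=0$, and suppose that $\rho_H^{1/m}$ tends to a metric with curvature form $\omega$. Then \eqref{Balanced} turns into the equation $\omega_t+t\,{\rm Ric}(\omega_t)=\omega$. The operator $Q_t(H)$ quantizes the ratio of the normalized volume forms of $\omega_t$ and $\omega$, which is $1-t(S(\omega)-\overline S)+O(t^2)$.

Our theorem is thus a finite dimensional form of Donaldson's equality. It does not assert the existence of K\"ahler metrics on the smooth locus of $X$ whose Calabi energy approaches the lower bound.
\end{Rem*}

The operator $Q_t$ is multiplicative under tensor products. This leads to a purely algebraic consequence.

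\begin{Cor*}
Let $(X_i,B_i;L_i)$, $i=1,2$, be polarized log canonical pairs. Equip $X=X_1\times X_2$ with $B=B_1\times X_2+X_1\times B_2$ and $L={\rm pr}_1^*L_1+{\rm pr}_2^*L_2$. Then
$$
D_2(X,B;L)^2=D_2(X_1,B_1;L_1)^2+D_2(X_2,B_2;L_2)^2.
$$
\end{Cor*}

Let us compare these statements with earlier work. On manifolds, Xia \cite{Xia} proved a version of Donaldson's equality in which test configurations are replaced by geodesic rays and K\"ahler forms by potentials of finite energy. Zhang \cite{Zhang} treats other values of $p$. Rays are related to test configurations by work of Li, Boucksom--Jonsson, and Darvas--Zhang (see \cite{BJYTD}, \cite{DZ}), together with Trusiani's regularization theorem \cite{Tru}. Tian and Zhang \cite{TZ} give an account of the resulting theory of K-semistable manifolds. For klt varieties, there is recent progress on the stable case of the Yau--Tian--Donaldson conjecture, see \cite{Liu} and the appendix to \cite{FHX}.

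The variational approach relies on the compactness of sets of bounded entropy. This tool is not available at strictly log canonical singularities, where the adapted volume form has infinite mass. We know of no earlier metric description of $D_p$, or of K-semistability, which covers all log canonical pairs.

In the Fano case, anticanonically balanced metrics are linked to the stability threshold by Rubinstein, Tian, and Zhang \cite{RTZ}, and Zhuang \cite{Zhuang} proved a product theorem for K-stability. For manifolds, the formula in the corollary is what one expects from the additivity of scalar curvature. Its point is that it holds for singular pairs with arbitrary polarizations.

The proof has an algebraic and an analytic half. In the first, we turn i) into an inequality for all filtrations of the single vector space $U$. We use the description of the Mabuchi energy as a derivative of volumes due to Li \cite{Li} and Boucksom--Jonsson \cite{BJ}, a form of Trusiani's theorem, and a variant of the uniform Fujita approximation of Blum and Jonsson \cite{BlJ}. In the second half, we exhibit $\Scal_t$ as the gradient of a convex function, up to the factor $-t$. The inequality from the first half bounds the slopes of this function at infinity.

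This function has several ancestors. Berndtsson \cite{BernK} quantized the K-energy with the help of adjoint linear systems. The parameter $t$ plays the r\^ole of $1/\beta$ in the $K^\beta$-energy of Darvas and Zhang \cite{DZ}. Equation \eqref{Balanced} is a twisted form of Donaldson's canonical balancing condition \cite{DonNum}. The idea of propagating positivity through an iteration of Bergman kernels goes back to Tsuji \cite{Tsuji}.

\section*{Conventions}

Pullbacks of divisors are usually suppressed from the notation. We write $D\le D'$ if $D'-D$ is pseudoeffective on a common birational model. Intersection numbers of nef classes are monotone for this order. Unless stated otherwise, limits in $m$ are taken with respect to divisibility.

We set $V:=(L^n)$ and $\overline S:=-n(K\cdot L^{n-1})/V$. We fix a log resolution $\tX\to X$ of $(X,B)$ and define $\tB$ by $K_{\tX}+\tB=K$. The coefficients of $\tB$ are at most one, and its negative part is exceptional.

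A \emph{valuation} is one of the form $v=a\cdot\ord_E$, with $a\in\Q_{\ge0}$ and $E$ a prime divisor over $X$. The value $a=0$ gives the trivial valuation $v_0$. The log discrepancy with respect to $(X,B)$ is $A(v)\ge0$.

A \emph{filtration} of a finite dimensional vector space is a real function $\chi$ on its non-zero vectors such that all the sets $\{\chi\ge x\}\cup\{0\}$ are subspaces. Its \emph{jumping numbers} are its values on an adapted basis, and $\av(\chi)$ is their mean. The mean of $\chi$ on an arbitrary basis is at most $\av(\chi)$. Two filtrations have a common adapted basis. If an inner product is given, a filtration has an adapted orthonormal basis.

\section{Preliminaries}

\subsection{Volumes of Divisors}

\paragraph{Positive Intersection Products. ---}
Let $Y$ be a smooth projective variety of dimension $d\ge2$. We recall the following results of Boucksom, Favre, and Jonsson (\cite{BFJ}, Theorems A and B and Corollary 3.4; for the last assertion in i), see also \cite{ELMNP}, Theorem C).

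\begin{Thm}\label{BFJ}
{\rm i)} The volume is a $C^1$-function on the big cone of $Y$. Write its derivative at $D$ in the direction $\gamma$ as $d\,\langle D^{d-1}\rangle\cdot\gamma$. Then $\langle D^{d-1}\rangle\cdot D=\vol(D)$. For a prime divisor $\Gamma$, one has $\langle D^{d-1}\rangle\cdot\Gamma\ge0$, with equality if $\Gamma$ lies in the augmented base locus ${\bf B}_+(D)$.

{\rm ii)} Suppose that $P$ is nef, $\omega$ is nef and big, $P\le\omega$, and $\omega\pm\gamma$ are nef. Then
$$
\vol(P+s\gamma)\ge(P^d)+ds\,(P^{d-1}\cdot\gamma)-C's^2,\qquad0\le s\le1,
$$
where $C'$ depends only on $d$ and $(\omega^d)$.
\end{Thm}

Let $D$ be a big $\Q$-divisor. For sufficiently divisible $m$, choose a smooth model $Y_m\to Y$ which resolves the base ideal of $|mD|$, and let $mP_m$ be the moving part. Then $P_m\le P_k$ if $m$ divides $k$, and $(P_m^d)\to\vol(D)$ (\cite{Laz}, Theorem 11.4.11). Apply Part ii) of the theorem to $P_m$ and $\pm\gamma$, and compare with Part i). This gives
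\begin{equation}\label{Conv}
(P_m^{d-1}\cdot\gamma)\longrightarrow\langle D^{d-1}\rangle\cdot\gamma\qquad\hbox{for every class $\gamma$ on $Y$.}
\end{equation}

\paragraph{The Canonical Class of a Fujita Approximation. ---}
Li \cite{Li} asked for Fujita approximations which also control the canonical class, and Trusiani \cite{Tru} proved that they exist. We need this property for the moving parts themselves, because on a singular variety we may not modify the general fiber of a test configuration. We therefore include a proof.

\begin{Prop}\label{Fujita}
One has $(P_m^{d-1}\cdot K_{Y_m/Y})\to0$.
\end{Prop}

\begin{proof}
We begin with the rate of convergence of the volumes.

\begin{Claim}
$\vol(D)-(P_m^d)=O(m^{-2})$.
\end{Claim}

To prove the claim, we may replace $Y$ by a higher model. Choose a small ample $\Q$-divisor $G_1$ such that the stable base locus of $D-G_1$ is ${\bf B}_+(D)$. Resolve the base ideal of a suitable multiple of $D-G_1$. On the new model, $D=G_0+E$ with $G_0$ ample and $E$ effective, and each component of $E$ is exceptional or the strict transform of a divisor in ${\bf B}_+(D)$. Adding an effective exceptional divisor does not change the volume. So Theorem \ref{BFJ} gives $\langle D^{d-1}\rangle\cdot E=0$, that is,
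$$
\langle D^{d-1}\rangle\cdot G_0=\vol(D).
$$

For sufficiently divisible $m_0$ and all multiples $m$ of $m_0$, the sheaf $\cO(mD+m_0G_0)\otimes\cJ(\|mD\|)$ is globally generated (\cite{Laz}, Corollary 11.2.13). Let $Z$ be the divisor of $\cJ(\|mD\|)$ on a resolution. Then $mD+m_0G_0-Z$ is the moving part of a subsystem of $|(m+m_0)D|$. By subadditivity, the base ideal of $|kmD|$ lies in $\cJ(\|mD\|)^k$, so $mP_{km}\le mD-Z$. Therefore $mP_{km}+m_0G_0\le(m+m_0)P_{m+m_0}$. Take top self-intersections and pass to the limit in $k$. By \eqref{Conv},
$$
(m+m_0)^d\,(P_{m+m_0}^d)\ge(m^d+d\,m_0m^{d-1})\vol(D),
$$
and the claim follows.

Next, consider the free and big divisor $P:=mP_m$ and the linear system $|K_{Y_m}+(d+1)P|$. Let $y\in Y_m$ be a point which is isolated in its fiber of the morphism given by $|P|$, and let $\mathfrak b$ be the ideal of that fiber. Then $y$ is an isolated zero of $\cJ(\mathfrak b^d)$. By Nadel vanishing, $y$ is not a base point of our system. If $F$ is a prime divisor with $(P^{d-1}\cdot F)>0$, then a general point of $F$ is of this kind. Hence the moving part $P'$ of the system, taken on a further resolution, satisfies
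$$
(P_m^{d-1}\cdot P')=(P_m^{d-1}\cdot K_{Y_m})+(d+1)m\,(P_m^d).
$$
On the other hand, $P'$ is the moving part of a subsystem of $|K_Y+(d+1)mD|$. For multiples $k$ of $m$, we get
$$
(P_m^{d-1}\cdot P')\le(P_k^{d-1}\cdot P')\le\bigl(P_k^{d-1}\cdot(K_Y+(d+1)mD)\bigr).
$$
In the limit, this yields
$$
0\le(P_m^{d-1}\cdot K_{Y_m/Y})\le\langle D^{d-1}\rangle\cdot K_Y-(P_m^{d-1}\cdot K_Y)+(d+1)m\bigl(\vol(D)-(P_m^d)\bigr).
$$
The right hand side tends to zero, by \eqref{Conv} and the claim.
\end{proof}

\subsection{Filtrations}

\paragraph{Weighted Families of Valuations. ---}
A \emph{weighted family} consists of distinct valuations $v_0,\dots,v_r$, the first of which is the trivial one, and real numbers $c=(c_0,\dots,c_r)$. We refer to it by the letter $c$, and we write $c+tA$ for the family with the weights $c_j+tA(v_j)$. For an ample $\Q$-divisor $\Lambda$, it defines the filtrations
$$
\chi^m_c(s):=\min_j\bigl(v_j(s)+mc_j\bigr),\qquad s\in H^0(X,m\Lambda).
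$$
For $x\le c_0$, the spaces $\{\chi_c^m\ge mx\}$ form the complete graded linear series of an $\R$-divisor on a model of $X$. For $x>c_0$, they are zero. So the limit
$$
f_{\Lambda,c}(x):=\lim_{m\to\infty}\frac{\dim\{\chi^m_c\ge mx\}}{h^0(m\Lambda)}
$$
exists, along all $m$ for which $m\Lambda$ is Cartier. Thus the jumping numbers of $\chi^m_c/m$ have a limit distribution $\nu_{\Lambda,c}$. It is supported in $[\min_jc_j,\,c_0]$. Let $S(\Lambda,c)$ be its mean value.

For $p<\infty$, let $\|c\|_p$ be the $L^p$-norm of the identity with respect to $\nu_{L,c}$, and put $\|c\|_\infty:=\max\{|c_0|,|\min_jc_j|\}$. These numbers depend continuously on $c$. Adding valuations with weights at least $c_0$ changes neither them nor the filtrations $\chi^m_{c+tA}$, $t\ge0$.

The function $S(\Lambda,\cdot)$ is concave. Indeed, $\chi^m_{(c+c')/2}\ge(\chi^m_c+\chi^m_{c'})/2$, and one evaluates this on a common adapted basis of $\chi^m_c$ and $\chi^m_{c'}$.

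\paragraph{Models. ---}
A \emph{model} is a smooth projective variety $\cY$ with a $\C^*$-equivariant birational morphism to $\tX\times\PP^1$ which is an isomorphism over $\PP^1\setminus\{0\}$. Write its central fiber as $\cY_0=\sum b_jE_j$. Each $b_j^{-1}\ord_{E_j}$ restricts to a valuation $v_j$ on $X$, and any finite set of valuations occurs on some model (\cite{BHJ}, Section 4). So we may assume that a given weighted family is indexed by the components of $\cY_0$. Put
$$
\cD(\Lambda,c):=\Lambda+\sum b_jc_jE_j,\qquad\cK_\cY:=K+\sum b_jA(v_j)E_j.
$$
If $\cB_\cY$ is the strict transform of $\tB\times\PP^1$, then (loc.\ cit.)
\begin{equation}\label{LogCan}
\cK_\cY=K_\cY+\cY_{0,\rm red}+\cB_\cY-(K_{\PP^1}+[0]).
\end{equation}

Adding a constant to all weights translates $\nu_{\Lambda,c}$ by this constant. Assume for the moment that all weights are positive, and let $z$ be the coordinate on $\PP^1$. The sections of $m\cD(\Lambda,c)$ are spanned by the elements $z^{-i}s$ with $0\le i\le\chi_c^m(s)$. Consequently,
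\begin{equation}\label{VolS}
\vol\cD(\Lambda,c)=(n+1)\,(\Lambda^n)\,S(\Lambda,c).
\end{equation}
By Theorem \ref{BFJ}, $S$ is a $C^1$-function of $(\Lambda,c)$. We set
$$
\Ent(c):=\frac d{dt}\Big|_{t=0}S(L,c+tA),\qquad R(c):=\frac d{dt}\Big|_{t=0}S(L_t,c),\qquad M(c):=\Ent(c)+R(c).
$$
These numbers are invariant under translation of $c$. For positive weights,
\begin{equation}\label{MFormula}
M(c)=V^{-1}\,\langle\cD(L,c)^n\rangle\cdot\cK_\cY+\overline S\cdot S(L,c).
\end{equation}

The polarization of a normal ample test configuration $(\cX,\cL)$ pulls back to a relatively semiample $\Q$-divisor $\cD(L,c)$ on some model. Conversely, every such divisor arises in this way from its relative ample model. The Duistermaat--Heckman measure is then $\nu_{L,c}$, and its support is the whole interval $[\min_jc_j,c_0]$ (\cite{BHJ}, Section 5). For positive weights, $\cD(L,c)$ is nef, and \eqref{MFormula} is the intersection formula for $\MNA$ (\cite{BHJ}, Section 7). So, in this case,
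$$
M(c)=\MNA(\cX,\cL)\qquad\hbox{and}\qquad\|c\|_p=\|(\cX,\cL)\|_p.
$$

\paragraph{Two Uniform Estimates. ---}
In the next two lemmas, it is essential that the constants do not depend on the valuations or on their number.

\begin{Lem}\label{Taylor}
There are constants $C_0,t_0>0$, depending only on $(X,B;L)$, such that every weighted family with $\|c\|_\infty\le1$ satisfies
$$
|R(c)|\le C_0\qquad\hbox{and}\qquad S(L_t,c)\ge S(L,c)+tR(c)-C_0t^2,\quad0\le t\le t_0.
$$
\end{Lem}

\begin{proof}
By continuity and translation, we may assume that $c$ is rational, $\min_jc_j\ge1$, and $c_0\le3$. The description of the sections of $\cD:=\cD(L,c)$ shows that its normalized moving parts satisfy $P_m\le L+3\cY_0$. Fix $b\ge1$ such that $bL\pm K$ are ample, and put $\omega:=bL+3\cY_0$. This class comes from $X\times\PP^1$, so $(\omega^{n+1})$ does not depend on the model. We have $|(P_m^n\cdot K)|\le(\omega^{n+1})$. Theorem \ref{BFJ}, ii), and \eqref{Conv} give
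$$
\vol(\cD+tK)\ge\vol(\cD)+(n+1)t\,\langle\cD^n\rangle\cdot K-C't^2.
$$
Divide by $(n+1)(L_t^n)$ and use \eqref{VolS}.
\end{proof}

\begin{Lem}\label{Count}
Fix an ample $\Q$-divisor $\Lambda$ and $\eta>0$. There is an integer $m_1$ such that, for all multiples $m$ of $m_1$, all weighted families $c$, and all $x\in\R$,
$$
{\rm i)}\quad\frac{\dim\{\chi^m_c\ge mx\}}{h^0(m\Lambda)}\le f_{\Lambda,c}(x)+\eta,\qquad\quad
{\rm ii)}\quad\frac{\dim\{\chi^m_{c+\eta A}\ge mx\}}{h^0(m\Lambda)}\ge f_{\Lambda,c}(x)-\eta.
$$
\end{Lem}

\begin{proof}
We follow the method of \cite{BlJ}. We may assume $x\le c_0$. Put $V_m:=\{\chi^m_c\ge mx\}$, so that $\vol(V_\bullet)=(\Lambda^n)f_{\Lambda,c}(x)$.

i) Fix a flag at a smooth point of $X$. The valuation vectors of the elements of $V_m$ are $\dim V_m$ lattice points in a cube $[0,bm]^n$, where $b$ depends only on $\Lambda$ and the flag. Let $m\Delta$ be their convex hull. Then $\dim V_m\le m^n\vol(\Delta)+O(m^{n-1})$, with a constant depending only on $b$ and $n$.

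If $\Delta$ has interior points, then the divisor defining $V_\bullet$ is big, and $V_\bullet$ contains an ample series. The set $\Delta$ lies in the Okounkov body of $V_\bullet$, which then has volume $\vol(V_\bullet)/n!$ (\cite{LM}, Theorem 2.13). So $\vol(\Delta)\le\vol(V_\bullet)/n!$ in all cases.

ii) We may assume $\vol(V_\bullet)>0$. Let $F$ be the reduced support of $\tB$. Choose a very ample divisor $G_1$ on $\tX$ such that $G:=K_{\tX}+(n+2)G_1$ has a section. Choose $b$ such that $b\Lambda$ is a free Cartier divisor and $b\Lambda-G-F$ has a section. Finally, choose $m_0\ge1/\eta$ with $m_0\Lambda$ Cartier and $(1+b/m_0)^n\le1+\eta/2$. None of these choices involves $c$ or $x$.

Let $\cJ$ be the asymptotic multiplier ideal of $V_\bullet$ on $\tX$ with coefficient $m_0$. The log discrepancy of $v_j$ over $\tX$ is $A(v_j)+v_j(\tB)$. By the definition of multiplier ideals,
\begin{equation}\label{MultBound}
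v_j(\cJ)+v_j(F)\ge m_0(x-c_j)-A(v_j).
\end{equation}
The sheaf $\cO(m_0\Lambda+G-G_1)\otimes\cJ$ is globally generated (\cite{Laz}, Proposition 9.4.26). Hence $E:=H^0(\cO(m_0\Lambda+G)\otimes\cJ)$ generates its sheaf and maps $\tX$ birationally onto a variety of some degree $e$. By subadditivity, the base ideal of $V_{km_0}$ lies in $\cJ^k$. It follows that
$$
m_0^n\vol(V_\bullet)\le e\le(m_0+b)^n(\Lambda^n).
$$
Project the image birationally onto a hypersurface of degree $e$. The Hilbert function of this hypersurface shows that, for $k\ge e$, the products of $k$ elements of $E$ span a space of dimension at least $e(k-e)^n/n!$.

Multiply these products by the $k$-th power of a section of $b\Lambda-G$ which vanishes on $F$. By \eqref{MultBound}, we obtain a subspace $E_k\subset H^0(X,k(m_0+b)\Lambda)$ of the same dimension on which
$$
v_j\ge km_0\bigl(x-c_j-\eta A(v_j)\bigr)\qquad\hbox{for all }j.
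$$
Pick $\sigma\in H^0(X,kb\Lambda)$ with $v_j(\sigma)=0$ for all $j$, and put $m:=km_0$. The sections $s\in H^0(X,m\Lambda)$ with $\sigma s\in E_k$ lie in $\{\chi^m_{c+\eta A}\ge mx\}$. They form a space of dimension at least
$$
e(k-e)^n/n!-\bigl(h^0(k(m_0+b)\Lambda)-h^0(km_0\Lambda)\bigr).
$$
Since $e$ is bounded independently of $c$ and $x$, the assertion holds for all $k$ beyond a uniform bound.
\end{proof}

\subsection{Direct Images}

A smooth family $H'_\zeta$, $\zeta\in\C$, of inner products on a vector space $W$ is \emph{semipositive} if the logarithm of the dual norm is plurisubharmonic on $\C\times W^\vee$. This is semipositivity in the sense of Griffiths. It implies that $-\log\det H'_\zeta$ is subharmonic. We need the following special case of the positivity of direct images (\cite{Bern}, \cite{BP}; see \cite{HPS}, Theorem 21.1).

\begin{Thm}[Berndtsson, Berndtsson--P\u aun]\label{Direct}
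Let $Y$ be a projective manifold, $G$ a line bundle on $Y$, and $\Delta$ a simple normal crossing $\Q$-divisor with coefficients in $[0,1)$. Let $e^{-\psi_\zeta}$ be metrics on $G-\Delta$ whose local weights $\psi$ are smooth and plurisubharmonic on $Y\times\C$. Then the inner products $\int_Y|w|^2e^{-\psi_\zeta}|s_\Delta|^{-2}$ on $H^0(Y,K_Y+G)$ form a semipositive family.
\end{Thm}

\section{The Proof of the Main Theorem}

In Steps 1 and 2, we assume $D_p(X,B;L)\le C$ and derive an inequality for the filtrations of $U$. Step 3 is independent of this assumption. It constructs the convex function and computes its slopes. Step 4 combines the two parts.

\subsection{Step 1}

\begin{Prop}\label{AllFamilies}
If $D_p(X,B;L)\le C$, then $M(c)\ge-C\|c\|_p$ for every weighted family $c$.
\end{Prop}

\begin{proof}
By continuity, we may assume that $c$ is rational. We shall construct weighted families $c^{(m)}$ which come from test configurations and have the following properties:
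\begin{itemize}
\item the measures $\nu_{L,c^{(m)}}$ are supported in $[\min_jc_j,c_0]$ and converge weakly to $\nu_{L,c}$;
\item $\limsup M(c^{(m)})\le M(c)$.
\end{itemize}
This will prove the proposition. Both properties are invariant under translation, so we may assume that all weights are positive.

Let $\cD:=\cD(L,c)$, on the model $\cY$. This divisor is the sum of the semiample divisor $L+(\min_jc_j)\cY_0$ and an effective divisor supported on $\cY_0$. So the base ideal of $|m\cD|$ is invariant and its zero set lies in $\cY_0$. It can be resolved by a model $\cY_m\to\cY$. The normalized moving part has the form $P_m=\cD(L,c^{(m)})$ and defines a test configuration.

The filtrations of $c^{(m)}$ are dominated by those of $c$, and the weights of $c^{(m)}$ are at least $\min_jc_j$. Thus $f_{L,c^{(m)}}\le f_{L,c}$. Moreover, $S(L,c^{(m)})\to S(L,c)$, by \eqref{VolS}. This gives the first property.

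Let $\Gamma\ge0$ be the negative part of $\cB_\cY$. By \eqref{LogCan},
$$
\cK_{\cY_m}\le\cK_\cY+K_{\cY_m/\cY}+\Gamma.
$$
The divisor $\Gamma$ is horizontal and exceptional over $X\times\PP^1$. Since $X$ is normal, allowing poles along $\Gamma$ creates no new sections of $m\cD$. Hence $\vol(\cD+s\Gamma)=\vol(\cD)$ for $s\ge0$, and $\langle\cD^n\rangle\cdot\Gamma=0$. Proposition \ref{Fujita} and \eqref{Conv} now give
$$
\limsup\,(P_m^n\cdot\cK_{\cY_m})\le\langle\cD^n\rangle\cdot\cK_\cY.
$$
By \eqref{MFormula}, this is the second property.
\end{proof}

\subsection{Step 2}

Fix $t$ and an admissible $m$. To a basis $(u_i)$ of $U$ and a vector $\la\in\R^N$, we attach the function
$$
\varphi(v):=\max_i\bigl(\la_i-v(u_i)\bigr)
$$
on the set of valuations. Since $mL$ is base point free, $\min\la_i\le\varphi(v)\le\varphi(v_0)=\max\la_i$. We define a filtration on $W$ by
\begin{equation}\label{Adjoint}
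\chi'_\la(w):=\inf_v\bigl(v(w)+\varphi(v)+lA(v)\bigr),
\end{equation}
and we call
$$
{\rm wt}(\la):=\av(\chi'_\la)-\av(\la),\qquad\av(\la):=\frac1N\sum\la_i,
$$
the \emph{weight} of $\la$. It is continuous in $\la$. Rescaling the valuations shows that it is positively homogeneous.

As $W$ is finite dimensional, each subspace $\{\chi'_\la\ge x\}$ is cut out by finitely many of the valuations in \eqref{Adjoint}. Apply this to values $x$ slightly above the jumping numbers of $\chi'_\la$. We find
\begin{equation}\label{Finite}
\av(\chi'_\la)=\inf_c\,\av\bigl(\chi^m_{c+tA}|_W\bigr),
\end{equation}
where $c$ runs through the weighted families with $c_j=\varphi(v_j)/m$.

\begin{Thm}\label{WeightBound}
Suppose $D_p(X,B;L)\le C$, and let $\eps>0$. For all sufficiently small rational $t>0$ and all sufficiently divisible $m$, every basis of $U$ and every $\la\in\R^N$ satisfy
$$
{\rm wt}(\la)\ge-t\bigl(C\|\la\|_p+\eps\|\la\|_\infty\bigr).
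$$
\end{Thm}

\begin{proof}
Given $t$, choose $m$ so divisible that Lemma \ref{Count} holds for $L$ and $L_t$ with $\eta=t^2$, and that $W$ has codimension at most $t^2h^0(mL_t)$ in $H^0(X,mL_t)$. The constants in this proof do not depend on $t$, $m$, the basis, $\la$, or $c$.

By homogeneity, assume $\|\la\|_\infty=m$. Let $c$ be a weighted family as in \eqref{Finite}. Put $t':=t-t^2$ and $c':=c+t'A$. Then $\|c\|_\infty\le1$. Since $A\ge0$ and $A(v_0)=0$, also $\|c'\|_\infty\le1$. We have to estimate
$$
\Theta:=\frac{\av(\chi^m_{c+tA}|_W)-\av(\la)}m,
$$
and we do so in terms of $\delta:=S(L,c')-\av(\la)/m$.

Integrate Lemma \ref{Count}, ii), for $L_t$ and $c'$ over $x\in[-1,1]$, and then use Lemma \ref{Taylor}. This gives
\begin{equation}\label{First}
\Theta\ge S(L_t,c')-\frac{\av(\la)}m-O(t^2)\ge\delta+tR(c')-O(t^2).
\end{equation}
Let $g(x)$ be the proportion of the indices $i$ with $\la_i\ge mx$. Since $\chi^m_c(u_i)\ge\la_i$, Lemma \ref{Count}, i), shows
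\begin{equation}\label{Dominate}
g\le f_{L,c}+t^2\le f_{L,c'}+t^2.
\end{equation}
In particular, $\av(\la)/m\le S(L,c)+2t^2$. By concavity, $S(L,c')-S(L,c)\ge t'\Ent(c')$. So $\delta\ge t'\Ent(c')-2t^2$. As $|R(c')|\le C_0$, we obtain from \eqref{First} a constant $C_1$ with
$$
\Theta\ge\delta-C_1t\qquad\hbox{and}\qquad\Theta\ge t'M(c')-C_1t^2.
$$

If $\delta\ge C_1t$, then $\Theta\ge0$. Suppose $\delta<C_1t$. By \eqref{Dominate},
$$
\int_{-1}^1|f_{L,c'}-g|\,dx\le\delta+4t^2=O(t).
$$
The left hand side is the $L^1$-distance between the quantile functions of $\nu_{L,c'}$ and of the distribution of the numbers $\la_i/m$. Both functions take values in $[-1,1]$. For $p<\infty$, it follows that
$$
\|c'\|_p\le\|\la/m\|_p+O(t^{1/p}).
$$
For $p=\infty$, we have $\|c'\|_\infty\le1=\|\la/m\|_\infty$. Proposition \ref{AllFamilies}, applied to $c'$, now yields
$$
\Theta\ge-t\bigl(C\|\la/m\|_p+\eps\bigr)
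$$
once $t$ is small enough. We conclude by \eqref{Finite}.
\end{proof}

\subsection{Step 3}

We again fix $t$ and an admissible $m$. On a log resolution, an element of $W$ vanishes along every divisor of log discrepancy zero. So the measures $\mu_{H,H'}$ are finite.

The Thompson distance of two inner products is the least $b$ with $e^{-b}H_1\le H_2\le e^bH_1$. It is a complete metric. A \emph{geodesic} is a path $H_s=H(e^{-s\la}\,\cdot\,,\cdot)$ with $\la$ self-adjoint for $H$. If $(u_i)$ is an $H$-orthonormal eigenbasis of $\la$ with eigenvalues $\la_i$, then $\rho_{H_s}=\sum e^{s\la_i}|u_i|^2$. We form $\varphi$, $\chi'_\la$, and ${\rm wt}(\la)$ with respect to such a basis.

\begin{Lem}\label{Fixed}
For each $H$, Equation \eqref{Balanced} has a unique solution $H'=H'(H)$. It depends continuously on $H$, and $\mu_{H,H'(H)}$ is a probability measure.
\end{Lem}

\begin{proof}
Denote the right hand side of \eqref{Balanced} by $T_H(H')$, that is,
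$$
T_H(H')(w,w)=N'\int|w|^2\,\rho_{H'}^{-(1-1/l)}\,\rho_H^{-1/l}.
$$
This expression is monotone in $H'$ and in $H$. It is homogeneous of degree $1-1/l$ in $H'$ and of degree $1/l$ in $H$. So $T_H$ is a strict contraction for the Thompson distance, and its fixed point is a $1$-Lipschitz function of $H$. For the last assertion, sum \eqref{Balanced} over an orthonormal basis.
\end{proof}

Computing determinants in fixed bases, we define
$$
F(H):=\frac1N\log\det H-\frac1{N'}\log\det H'(H).
$$

\begin{Prop}\label{Convex}
The function $F$ is of class $C^1$ and convex along geodesics, and
$$
\frac d{ds}\Big|_{s=0}F(H_s)=-\frac tN\tr\bigl(\la\cdot\Scal_t(H)\bigr).
$$
\end{Prop}

\begin{proof}
Consider the smooth function
$$
\Phi(H,H'):=\frac1N\log\det H-\frac1{N'}\log\det H'-l\log\int d\mu_{H,H'}.
$$
By H\"older's inequality, it is concave along geodesics in $H'$. Equation \eqref{Balanced} says that $H'(H)$ is a critical point. Therefore
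\begin{equation}\label{Max}
F(H)=\max_{H'}\Phi(H,H').
\end{equation}
The maximizer $H'(H)$ is continuous in $H$. So $F$ is $C^1$, and its derivative is the partial derivative of $\Phi$ with respect to $H$ at $(H,H'(H))$. Along $H_s$, this is
$$
-\av(\la)+\int\frac{\sum\la_i|u_i|^2}{\rho_H}\,d\mu_{H,H'(H)}=\frac1N\tr\bigl(\la\,(Q_t(H)-1)\bigr).
$$

We turn to convexity. Let $Y\to X$ be a log resolution of $(X,B)$ and of the base ideal of $W$. Let $Z$ be the fixed divisor of $W$ on $Y$, and write $K_Y+B_Y=K$. Put
$$
\Delta':=(1-1/l)Z+B_Y,\qquad\Delta:=\Delta'-\lfloor\Delta'\rfloor,\qquad G:=mL_t-\lfloor\Delta'\rfloor-K_Y.
$$
Locally on $Y$, we have $\rho_{H'}=|s_Z|^2\rho^\flat_{H'}$ with $\rho^\flat_{H'}$ smooth and positive. The integrand of $T_H(H')$ is then
$$
|w|^2e^{-\p si}|s_{\Delta'}|^{-2},\qquad\psi:=(1-1/l)\log\rho^\flat_{H'}+(1/l)\log\rho_H.
$$

We claim that $W=H^0(Y,K_Y+G)$. For $w\in W$, the integral is finite, so ${\rm div}(w)\ge\lfloor\Delta'\rfloor$. Conversely, let $w$ be a rational section of $mL_t$ with this property. Because $B$ is effective, the negative part of $\lfloor\Delta'\rfloor$ is exceptional, and $w$ is a regular section on $X$. It vanishes along all components of $B_Y$ with coefficient one, so it lies in $W$.

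Now put $s={\rm Re}\,\zeta$. The function $\log\rho_{H_s}$ is plurisubharmonic on $Y\times\C$. If $H'_s$ is a semipositive family, then $\log\rho^\flat_{H'_s}$ is plurisubharmonic, too, because $\rho^\flat_{H'_s}$ is the squared dual norm of an evaluation map. By Theorem \ref{Direct}, the family $T_{H_s}(H'_s)$ is again semipositive.

Start with a constant family and iterate. For each iterate, $-\log\det$ is a convex function of $s$. The iterates converge to $H'(H_s)$, so $-\log\det H'(H_s)$ is convex. Finally, $\log\det H_s$ is affine in $s$.
\end{proof}

\begin{Prop}\label{Slope}
For every geodesic, $\lim_{s\to\infty}F(H_s)/s={\rm wt}(\la)$.
\end{Prop}

\begin{proof}
Let $(w_j)$ be a basis of $W$ adapted to $\chi'_\la$, and put $\la'_j:=\chi'_\la(w_j)$.

For the lower bound, let $H'_s$ have the orthonormal basis $(e^{s\la'_j/2}w_j)$. By \eqref{Max},
$$
F(H_s)\ge s\cdot{\rm wt}(\la)-l\log\sum_jI_j(s),\qquad I_j(s):=\int\Bigl(\frac{e^{s\la'_j}|w_j|^2}{\rho_{H_s}}\Bigr)^{1/l}.
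$$
It suffices to show that $I_j(s)=O(s^n)$. We work on a log resolution of $(X,B)$ and of the divisors of $w_j$ and all the $u_i$. Cover it by finitely many polydiscs with algebraic coordinates $z_k$ adapted to the normal crossing divisor. For $x\in\R^n_{\ge0}$, let $v_x$ be the monomial valuation with weights $x$. In the variables $x_k=-\log|z_k|^2$, the integral over a polydisc is at most a constant times
$$
\int_{\R^n_{\ge0}}e^{-h_s(x)/l}\,dx,\qquad h_s(x):=v_x(w_j)+lA(v_x)+\max_i\bigl(s\la_i-v_x(u_i)\bigr)-s\la'_j.
$$
Definition \eqref{Adjoint} shows that $h_1\ge0$ at rational points, and hence everywhere. Thus $h_s(x)=s\,h_1(x/s)\ge0$. Since $w_j\in W$, all coefficients of the linear form $x\mapsto v_x(w_j)+lA(v_x)$ are positive. So we also have $h_s(x)\ge\kappa|x|-\kappa's$ for some $\kappa,\kappa'>0$. These two bounds give $I_j(s)=O(s^n)$.

For the upper bound, let $\|\cdot\|_s$ be the norm on $W^\vee$ which is dual to $H'(H_s)$. For a valuation $v$, put $\chi_v(w):=v(w)+\varphi(v)+lA(v)$.

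\begin{Claim}
If $\xi\in W^\vee$ vanishes on $\{\chi_v>x\}$, then $\|\xi\|_s^2=O(e^{sx})$.
\end{Claim}

Let $w$ be a unit vector for $H'(H_s)$. Then $|w|^2\le\rho_{H'(H_s)}$, and Lemma \ref{Fixed} gives
\begin{equation}\label{Unit}
\int\bigl(|w|^2/\rho_{H_s}\bigr)^{1/l}\le1.
\end{equation}
Write $v=a\cdot\ord_E$, and choose coordinates $(z,y)$ at a general point of $E=\{z=0\}$. On the region $e^{-as-2}<|z|^2<e^{-as}$, we have $\rho_{H_s}=O(e^{s\varphi(v)})$. In the coordinates $(e^{as/2}z,y)$, this region is independent of $s$, and the volume element in \eqref{Unit} is comparable to $e^{-sA(v)}$ times Lebesgue measure.

Apply the mean value inequality to the plurisubharmonic function $|w|^{2/l}$. It shows that $|w|^2=O(e^{s(\varphi(v)+lA(v))})$ for $|z|^2=e^{-as-1}$ and $y$ in a fixed small ball. Expanding $w=\sum_kw^{(k)}(y)z^k$, we get from Cauchy's estimate
$$
|w^{(k)}(y)|^2=O\bigl(e^{s(ak+\varphi(v)+lA(v))}\bigr),
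$$
uniformly in $w$. The subspace $\{\chi_v>x\}$ is the common kernel of the forms $w\mapsto w^{(k)}(y)$ with $ak+\varphi(v)+lA(v)\le x$. So $\xi$ is a finite linear combination of them, and the claim is proved.

Let $(\xi_j)$ be the basis dual to $(w_j)$, and let $\eta>0$. The form $\xi_j$ vanishes on $\{\chi'_\la\ge\la'_j+\eta\}$, and this space contains a finite intersection of spaces $\{\chi_v>\la'_j+\eta\}$. So $\xi_j$ is a finite sum of forms to which the claim applies with $x=\la'_j+\eta$. By Hadamard's inequality,
$$
-\log\det H'(H_s)\le\sum_j\log\|\xi_j\|_s^2+O(1)\le s\sum_j(\la'_j+\eta)+O(1).
$$
As $\eta$ was arbitrary, this gives the upper bound.
\end{proof}

\subsection{Step 4}

It is clear that ii) implies iii).

Assume i), and let $\eps>0$. Choose $t$ and $m$ such that Theorem \ref{WeightBound} holds with $\eps/2$ in place of $\eps$. Consider the unitarily invariant norm
$$
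\|\la\|:=C\|\la\|_p+\eps\|\la\|_\infty.
$$
As for every such norm, ${\rm dist}(H_1,H_2):=\|\log(H_1^{-1}H_2)\|$ is a metric on the space of inner products \cite{Bhatia}. Fix an inner product $H_0$, and put
$$
\widetilde F:=F+t\cdot{\rm dist}(H_0,\,\cdot\,).
$$

For geodesics starting at $H_0$ with $\|\la\|_\infty=1$, consider the quotient $(\widetilde F(H_s)-\widetilde F(H_0))/s$. It is continuous in $\la$, and it is non-decreasing in $s$, by Proposition \ref{Convex}. By Proposition \ref{Slope} and Theorem \ref{WeightBound}, its limit is at least $t\eps/2$. By compactness of the unit sphere, it exceeds $t\eps/4$ for all $\la$ as soon as $s$ is large. So $\widetilde F$ is proper and attains its minimum at some point $H$.

The triangle inequality gives $F(H_1)\ge F(H)-t\cdot{\rm dist}(H,H_1)$ for all $H_1$. Differentiate along the geodesics through $H$. We find
$$
\frac1N\tr\bigl(\la\cdot\Scal_t(H)\bigr)\le C\|\la\|_p+\eps\|\la\|_\infty
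$$
for all $H$-self-adjoint $\la$. The right hand side is the support function of the compact convex set
$$
\bigl\{\,a+b\ \big|\ \|a\|_q\le C,\ \|b\|_1\le\eps\,\bigr\}.
$$
Hence $\Scal_t(H)$ lies in this set. This proves ii).

Finally, assume iii). Let $c$ be the weighted family of a test configuration. Fix $\eps$, take $t$ and $m$ as in iii), and let $H$ be $(t,\eps)$-good. Choose an $H$-orthonormal basis $(u_i)$ adapted to $\chi^m_c$, and put $\la_i:=\chi^m_c(u_i)$. Then $\varphi(v_j)\le mc_j$, so $\chi'_\la\le\chi^m_{c+tA}|_W$. The slope of a convex function at infinity is at least its initial slope. Thus Propositions \ref{Convex} and \ref{Slope} and H\"older's inequality yield
$$
\av\bigl(\chi^m_{c+tA}|_W\bigr)-\av(\la)\ge{\rm wt}(\la)\ge-t\bigl(C\|\la\|_p+\eps\|\la\|_\infty\bigr).
$$
Divide by $m$ and let $m$ tend to infinity through the given admissible values. Since $W$ has codimension $O(m^{n-1})$ in $H^0(X,mL_t)$, we obtain
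$$
\frac{S(L_t,c+tA)-S(L,c)}t\ge-C\|c\|_p-\eps\|c\|_\infty.
$$
When $\eps$ tends to zero, so does $t$, and the left hand side converges to $M(c)$. This proves i) and completes the proof of the Main Theorem.\qed

\subsection{The Proof of the Corollary}

Put $C_i:=D_2(X_i,B_i;L_i)$ and $C:=D_2(X,B;L)$.

We first show $C^2\le C_1^2+C_2^2$, and may assume that $C_1$ and $C_2$ are finite. Given $\eps>0$, choose $t$ small, $m$ divisible, and $(t,\eps)$-good inner products $H_1$ and $H_2$ on the two factors, for $p=2$ and the constants $C_i$. Let $a_i$ be the corresponding operators, and put $\Sigma_i:=\Scal_t(H_i)$. By Lemma \ref{Fixed}, $\tr\Sigma_i=0$. After replacing $a_i$ by its trace free part, we have
$$
\tr a_i=0,\qquad\|a_i\|_2\le C_i,\qquad\|\Sigma_i-a_i\|_1\le2\eps.
$$

The non-klt locus of $(X,B)$ is the union of the preimages of the non-klt loci of the factors. Hence $U=U_1\otimes U_2$ and $W=W_1\otimes W_2$. For $H:=H_1\otimes H_2$, Fubini's theorem shows that $H'(H_1)\otimes H'(H_2)$ solves \eqref{Balanced} and that $Q_t(H)=Q_t(H_1)\otimes Q_t(H_2)$. In other words,
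$$
\Scal_t(H)=\Sigma_1\otimes1+1\otimes\Sigma_2-t\,\Sigma_1\otimes\Sigma_2.
$$
The two summands of $a:=a_1\otimes1+1\otimes a_2$ are orthogonal. So $\|a\|_2^2\le C_1^2+C_2^2$, and
$$
\|\Scal_t(H)-a\|_1\le4\eps+t(C_1+2\eps)(C_2+2\eps).
$$
The Main Theorem gives the desired inequality.

For the opposite inequality, assume that $C$ is finite. Let $(v_j,c_j)$ and $(v'_k,c'_k)$ be weighted families on $X_1$ and $X_2$. The monomial valuations $v_j\otimes v'_k$ on $X$ have log discrepancy $A(v_j)+A(v'_k)$. With the weights $c_j+c'_k$, they form a weighted family whose filtrations are the tensor products of the given ones. This holds for all product polarizations. So $S$ and $M$ add, and the limit distributions are convolved.

Translate $c$ and $c'$ so that their distributions have mean zero. This preserves $M$ and does not increase $\|\cdot\|_2$. Rescale the valuations and weights on the two factors by rational numbers $\alpha,\alpha'>0$. Proposition \ref{AllFamilies} on $X$ gives
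$$
-\alpha M(c)-\alpha'M(c')\le C\bigl(\alpha^2\|c\|_2^2+\alpha'^2\|c'\|_2^2\bigr)^{1/2}.
$$
Optimizing over $\alpha$, $\alpha'$, $c$, and $c'$, we conclude that $C_1^2+C_2^2\le C^2$.\qed

\end{document}
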